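\documentclass[12pt,a4paper,twoside]{amsart}

\usepackage{amssymb}

\newcommand{\Comp}{\operatorname{Comp}}
\newcommand{\R}{\operatorname{Re}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\epsil}{\varepsilon}

\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{mainteo}{Main Theorem}

\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[The component of compact composition operators]
{An elementary proof that the component of compact composition
operators contains non-compact ones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 47B33. Secondary 30H10, 47B38.}
\keywords{composition operator, compact operator, Harnack's inequality}

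\begin{abstract}
We give a short proof of the theorem of Gallardo-Guti\'errez,
Gonz\'alez, Nieminen and Saksman that a norm-continuous path of
composition operators can lead from a compact operator to a
non-compact one. The proof treats the Hardy and Lebesgue spaces with
$1\le p<\infty$ and the space of measures at the same time. Its main
step, a consequence of Harnack's inequality and Poisson's formula,
bounds the norm of a difference of composition operators by the values
of the symbols at two interior points. Neither Aleksandrov--Clark
measures nor compactness criteria are needed.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:Intro}

Write $\D$ for the unit disc, $\T$ for its boundary and $m$ for
normalized arc length on $\T$. For $1\le p<\infty$, an analytic
function $f$ on $\D$ belongs to the Hardy space $\mathcal{H}^p$ when
\[
   \norm{f}_p^p=\sup_{0<r<1}\int_\T\abs{f(r\xi)}^p\,dm(\xi)<\infty .
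\]
Each analytic map $\varphi\colon\D\to\D$ gives rise to a bounded
composition operator $C_\varphi f=f\circ\varphi$ on $\mathcal{H}^p$;
see \cite{CMc,ShBook} for the general theory. Through Poisson
integrals, $C_\varphi$ also acts on $L^p=L^p(\T,m)$ and on the space
$\mathcal{M}$ of complex Borel measures on $\T$ \cite{Sar}. If $X$ is
one of these spaces, $\Comp(X)$ stands for the set of composition
operators on $X$ with the operator norm topology.

The study of $\Comp(\mathcal{H}^2)$ goes back to Berkson~\cite{Be}.
Shapiro and Sundberg~\cite{ShSuIso} noted that its compact members form
an arcwise connected set, and they conjectured that two operators share
a component exactly when their difference is compact. Counterexamples
were found by Moorhouse and Toews~\cite{MoTo} and by Bourdon~\cite{Bo},
but they did not decide the following case:
\begin{itemize}
\item
\emph{Do the compact operators make up a whole component of
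$\Comp(\mathcal{H}^2)$?}
\end{itemize}
Gallardo-Guti\'errez, Gonz\'alez, Nieminen and Saksman~\cite{GGNS}
showed that they do not. The full form of their result reads as
follows.

\begin{mainteo}
There is a family $(\varphi_t)_{0\le t\le1}$ of analytic self-maps of
$\D$ with the following properties on each of the spaces
$X=\mathcal{M}$, $L^p$, $\mathcal{H}^p$, $1\le p<\infty$. The path
$t\mapsto C_{\varphi_t}$ is continuous in $\Comp(X)$, the operator
$C_{\varphi_0}$ is compact, and the operator $C_{\varphi_1}$ is not.
\end{mainteo}

The proof in \cite{GGNS}, which is the only one we know of, expresses
operator norms on $\mathcal{M}$ through Aleksandrov--Clark measures. A
weak* compactness argument shows that a two-parameter family of these
measures is uniformly small on short arcs, and a separate limiting
argument compares the measures off such an arc. The other spaces are
reached by interpolation. Non-compactness is deduced from the theorems
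of Sarason~\cite{Sar} and of Shapiro and Sundberg~\cite{ShSuL1}.

Our purpose is to prove the theorem without any of these steps. We keep
the path of \cite{GGNS}, together with the observation made there that
a small change of $t$ moves the symbol very little in the hyperbolic
metric, except near one boundary point. What is new is the treatment
of the exceptional region. We dominate it by a single Poisson kernel,
so that its entire contribution is the value of a harmonic function at
one point of $\D$. The Cauchy--Schwarz inequality then estimates that
value. The outcome is an explicit inequality, \eqref{eq:Modulus} below,
valid on all the spaces at once. Non-compactness comes from summing a
geometric series.

Section~\ref{sec:Poisson} recalls the facts about Poisson integrals
that we use. Section~\ref{sec:Mac} contains the norm estimate, which
can be viewed as a counterpart of a lower bound of MacCluer. Main
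Theorem is proved in Section~\ref{sec:Main}. In
Section~\ref{sec:Further} we note that the path can be chosen H\"older
continuous, which the original argument does not show.

Let us add that the pseudo-hyperbolic distance between the symbols is
a standard tool for differences of composition operators; see, for
instance, \cite{NiSa,Mo}. Compact differences on Hardy spaces have by
now been characterized, and their essential norms estimated; see
\cite{CCKP,LiShi} and the references there. We use none of these
results.

\section{Poisson integrals}
\label{sec:Poisson}

Apart from Lemma~\ref{le:Harnack}, this section consists of textbook
facts; see e.g.\ \cite{Du}.

\subsection{The spaces}

From now on $X$ is one of $\mathcal{M}$, $L^p$, $\mathcal{H}^p$ with
$1\le p<\infty$, and we put $p=1$ if $X=\mathcal{M}$. Let
$P_z(\xi)=(1-\abs{z}^2)/\abs{\xi-z}^2$ be the Poisson kernel. We
identify each $f\in X$ with its Poisson integral, a harmonic function
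on $\D$. Then $C_\varphi f=f\circ\varphi$ in every case, and
\begin{equation}\label{eq:Norm}
   \norm{f}^p=\lim_{r\to1}\int_\T\abs{f(r\xi)}^p\,dm(\xi).
\end{equation}
Thus $X$ contains $\mathcal{H}^p$ isometrically. Convergence in $X$
implies pointwise convergence in $\D$.

\subsection{Harnack's inequality}

Let $\rho(z,w)=\abs{z-w}/\abs{1-\overline{w}z}<1$ be the
pseudo-hyperbolic distance in $\D$. For a positive harmonic function
$h$ on $\D$, Harnack's inequality says that
$h(z)\le h(w)(1+\rho)/(1-\rho)$, where $\rho=\rho(z,w)$. We use it in
the two forms
\begin{equation}\label{eq:Harnack}
   \abs{h(z)-h(w)}\le\rho(z,w)\bigl(h(z)+h(w)\bigr),
   \qquad
   h(z)\le\frac{4h(0)}{1-\abs{z}^2}.
\end{equation}

\begin{lemma}\label{le:Harnack}
For each $f\in X$ of norm $1$ there is a positive harmonic function $h$
with $h(0)=1$ such that
\[
   \abs{f(z)-f(w)}^p\le2^{p-1}\rho(z,w)\bigl(h(z)+h(w)\bigr),
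   \qquad z,w\in\D .
\]
\end{lemma}

\begin{proof}
Let $h$ be the Poisson integral of $\abs{f}^p$. Applying
\eqref{eq:Harnack} to the functions $z\mapsto P_z(\xi)$, we get
\[
   \abs{f(z)-f(w)}\le\rho(z,w)\int_\T\abs{f}\,(P_z+P_w)\,dm .
\]
Now use H\"older's inequality for the measure $(P_z+P_w)\,dm$, whose
mass is $2$, and the fact that $\rho^p\le\rho$. If $X=\mathcal{M}$,
read $\abs{f}\,dm$ as the total variation measure of $f$.
\end{proof}

\section{A counterpart of MacCluer's Theorem}
\label{sec:Mac}

Suppose that $\varphi$ has a finite angular derivative at $\zeta\in\T$.
MacCluer~\cite{Mc} proved that on $\mathcal{H}^2$
\begin{equation}\label{eq:Mac}
   \norm{C_\varphi-C_\psi}^2\ge1/\abs{\varphi'(\zeta)}
\end{equation}
for every $\psi$ that does not share both the boundary value and the
angular derivative of $\varphi$ at $\zeta$. We shall not need this
result, but it explains the form of the following upper bound for
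symbols that are close to each other away from $\zeta$ (see
Remark~\ref{re:Mac}).

\begin{theorem}\label{thm:Local}
Let $\varphi,\psi\colon\D\to\D$ be analytic, $\zeta\in\T$ and
$0<\delta<1$. Assume that $\rho(\varphi(z),\psi(z))\le\epsil$ for all
$z\in\D$ with $\abs{z-\zeta}\ge\delta$. Put $a=(1-\delta)\zeta$ and
\[
   M(z)=\frac1{1-\abs{\varphi(z)}^2}+\frac1{1-\abs{\psi(z)}^2}.
\]
Then the operator norm on $X$ satisfies
\[
   \norm{C_\varphi-C_\psi}^p
   \le2^{p+1}\bigl(\epsil M(0)+9\delta M(a)\bigr).
\]
\end{theorem}

\begin{proof}
For all $0<r<1$ and $\xi\in\T$ we have
\begin{equation}\label{eq:Bump}
   \rho(\varphi(r\xi),\psi(r\xi))\le\epsil+9\delta P_a(\xi).
\end{equation}
Indeed, if $\abs{r\xi-\zeta}\ge\delta$, this follows from the
assumption. Otherwise $1-r<\delta$, so $\abs{\xi-a}<3\delta$, and
$9\delta P_a(\xi)\ge1$ because $1-\abs{a}^2\ge\delta$.

Take $f\in X$ of norm $1$, and let $h$ be given by
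Lemma~\ref{le:Harnack}. The function $u=h\circ\varphi+h\circ\psi$ is
positive and harmonic, and $u\le4M$ by \eqref{eq:Harnack}. The lemma,
\eqref{eq:Bump} and Poisson's formula give
\[ \begin{split}
   \int_\T\abs{f(\varphi(r\xi))-f(\psi(r\xi))}^p\,dm(\xi)
   &\le2^{p-1}\int_\T\bigl(\epsil+9\delta P_a(\xi)\bigr)u(r\xi)\,dm(\xi)\\
   &=2^{p-1}\bigl(\epsil u(0)+9\delta u(ra)\bigr).
\end{split} \]
Let $r\to1$ and use \eqref{eq:Norm}.
\end{proof}

\section{Proof of Main Theorem}
\label{sec:Main}

Fix a singular probability measure $\lambda$ on $\T$ without atoms,
such as the Cantor measure. For $0\le t\le1$ let
$I_t=\{e^{2\pi ix}:0\le x<t\}$, and define
\[
   K_t(z)=\int_{I_t}\frac{\xi+z}{\xi-z}\,d\lambda(\xi),
   \qquad
   \varphi_t=\frac{K_t}{1+K_t}.
\]
These are the symbols of \cite[Sec.~4]{GGNS}, formed with the singular
measure $2\lambda$. Since $\R K_t(z)=\int_{I_t}P_z\,d\lambda\ge0$, we
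have
\begin{equation}\label{eq:Basic}
   1-\abs{\varphi_t}^2=\frac{1+2\R K_t}{\abs{1+K_t}^2}>0,
   \qquad
   \rho(\varphi_s,\varphi_t)
   =\frac{\abs{K_s-K_t}}{\abs{1+K_s+\overline{K_t}}}
   \le\abs{K_s-K_t}.
\end{equation}
In particular, each $\varphi_t$ maps $\D$ into itself. The following
lemma controls the function $M$ of Theorem~\ref{thm:Local}.

\begin{lemma}\label{le:CS}
For all $0\le t\le1$ and $z\in\D$,
\[
   \frac1{1-\abs{\varphi_t(z)}^2}
   \le\int_\T\frac{4\,d\lambda(\xi)}{\abs{\xi-z}^2+2(1-\abs{z}^2)}.
\]
\end{lemma}

\begin{proof}
Let $q(\xi)=(\xi+z)/(\xi-z)$ on $I_t$ and $q=0$ elsewhere, so that
$K_t(z)=\int q\,d\lambda$. By \eqref{eq:Basic} and the Cauchy--Schwarz
inequality,
\[
   \frac1{1-\abs{\varphi_t(z)}^2}
   =\frac{\bigl\lvert\int(1+q)\,d\lambda\bigr\rvert^2}
         {\int(1+2\R q)\,d\lambda}
   \le\int_\T\frac{\abs{1+q}^2}{1+2\R q}\,d\lambda .
\]
On $I_t$ the last integrand equals the one in the statement. Off $I_t$
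it equals $1$, which is no larger, since
$\abs{\xi-z}^2+2(1-\abs{z}^2)=4-\abs{\xi+z}^2\le4$.
\end{proof}

\begin{proof}[Proof of Main Theorem]
\emph{Continuity.}
Fix $s\in[0,1]$ and $0<\delta<1$, and put $\zeta=e^{2\pi is}$ and
$a=(1-\delta)\zeta$. Let $t\in[0,1]$ satisfy $4\pi\abs{t-s}\le\delta$.
The arc $J$ by which $I_s$ and $I_t$ differ then lies within distance
$\delta/2$ of $\zeta$, so \eqref{eq:Basic} yields
\[
   \rho(\varphi_s(z),\varphi_t(z))
   \le\int_J\frac{2\,d\lambda(\xi)}{\abs{\xi-z}}
   \le\frac{4\lambda(J)}{\delta}
   \qquad\text{if }\abs{z-\zeta}\ge\delta .
\]
We apply Theorem~\ref{thm:Local} to $\varphi_s$ and $\varphi_t$. Since
$\abs{\xi-a}\ge\abs{\xi-\zeta}/2$ for $\xi\in\T$ and
$1-\abs{a}^2\ge\delta$, Lemma~\ref{le:CS} gives $M(0)\le8/3$ and
$M(a)\le32\int(\delta+\abs{\xi-\zeta}^2)^{-1}\,d\lambda(\xi)$. Hence,
with a constant $c_p$ depending only on $p$,
\begin{equation}\label{eq:Modulus}
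   \norm{C_{\varphi_s}-C_{\varphi_t}}^p
   \le c_p\biggl(\frac{\lambda(J)}{\delta}
   +\int_\T\frac{\delta}{\delta+\abs{\xi-\zeta}^2}\,d\lambda(\xi)\biggr).
\end{equation}
As $t\to s$, the first term tends to $0$, because $\lambda$ has no
atoms. The second term does not depend on $t$, and by bounded
convergence it tends to $\lambda(\{\zeta\})=0$ as $\delta\to0$. Thus
$C_{\varphi_t}\to C_{\varphi_s}$ in norm as $t\to s$.

\smallskip
\emph{The endpoints.}
Since $\varphi_0\equiv0$, the operator $C_{\varphi_0}$ has rank one. At
the other end,
\[
   \varphi_1=\frac{1+\theta}{2},
   \qquad\text{where}\quad\theta=\frac{K_1-1}{K_1+1}.
\]
Here $\theta(0)=0$ and $0<1-\abs{\theta}^2\le4\R K_1$. As $\R K_1$ is
the Poisson integral of a singular measure, it has radial limit $0$
almost everywhere by Fatou's theorem. So $\abs{\theta}=1$ a.e.\ on
$\T$, and $1,\theta,\theta^2,\dots$ are orthonormal in $L^2$. For
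$0<r<1$ the functions
\[
   f_r(z)=\biggl(\frac{\sqrt{1-r^2}}{1-rz}\biggr)^{2/p}
\]
are unit vectors of $\mathcal{H}^p\subset X$. Expanding
$(2-r-r\theta)^{-1}$ in powers of $\theta$, we find that
\[
   \norm{C_{\varphi_1}f_r}^p
   =\int_\T\frac{4(1-r^2)}{\abs{2-r-r\theta}^2}\,dm
   =\frac{4(1-r^2)}{(2-r)^2-r^2}=1+r .
\]
On the other hand, $C_{\varphi_1}f_r\to0$ pointwise in $\D$ as $r\to1$.
Therefore $C_{\varphi_1}f_r$ cannot converge in norm along any sequence
$r\to1$, and $C_{\varphi_1}$ is not compact on $X$.
\end{proof}

\begin{remark}
The last computation combines two classical facts: the map $(1+z)/2$
induces a non-compact operator, and an inner function fixing the origin
induces an isometry (see \cite{CMc,ShBook}). In the continuity part,
the bound for $K_s-K_t$ is that of \cite[Lemma~4.3]{GGNS}, and the
comparison of Poisson kernels in our Lemma~\ref{le:Harnack} is a global
form of \cite[(4.2)]{GGNS}. Inequality \eqref{eq:Bump} and
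Lemma~\ref{le:CS} are what allow us to dispense with the
Aleksandrov--Clark measures.
\end{remark}

\section{Further remarks}
\label{sec:Further}

Since \eqref{eq:Modulus} is explicit, regularity of $\lambda$ passes to
the path. The next statement applies to the Cantor measure with
$\beta=\log2/\log3$.

\begin{proposition}
Suppose that $0<\beta<1$ and $\lambda(I)\le A\,m(I)^\beta$ for all arcs
$I$. Then there is a constant $C=C(A,\beta,p)$ such that
\[
   \norm{C_{\varphi_s}-C_{\varphi_t}}^p
   \le C\abs{s-t}^{\beta^2/(2+\beta)},
   \qquad s,t\in[0,1].
\]
\end{proposition}

\begin{proof}
Split the integral in \eqref{eq:Modulus} at the distances
$\abs{\xi-\zeta}=2^k\sqrt\delta$, $k\ge0$. This bounds it by a constant
multiple of $\delta^{\beta/2}\sum_{k\ge0}2^{k(\beta-2)}$. Moreover,
$\lambda(J)\le A\abs{s-t}^\beta$. For small $\abs{s-t}>0$ the choice
$\delta=4\pi\abs{s-t}^{2\beta/(2+\beta)}$ is admissible and gives the
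claim. The remaining values follow by the triangle inequality.
\end{proof}

\begin{remark}\label{re:Mac}
Theorem~\ref{thm:Local} also shows that, for perturbations concentrated
at one point, the angular derivative is the only obstruction to norm
convergence. Suppose that $\rho(\psi_n,\varphi)\to0$ uniformly outside
each neighbourhood of $\zeta$. Then $\psi_n\to\varphi$ at $0$ and at
$a=(1-\delta)\zeta$, so for every $0<\delta<1$
\[
   \limsup_{n\to\infty}\norm{C_\varphi-C_{\psi_n}}^p
   \le9\cdot2^{p+1}\,\frac{2\delta}{1-\abs{\varphi(a)}^2}.
\]
By the Julia--Carath\'eodory theorem \cite{CMc}, as $\delta\to0$ the
fraction tends to $1/\abs{\varphi'(\zeta)}$ if $\varphi$ has a finite
angular derivative at $\zeta$, and to $0$ if it does not. On
$\mathcal{H}^2$ this is MacCluer's bound \eqref{eq:Mac} in the opposite
direction, up to an absolute constant.
\end{remark}

\end{document}
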